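\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\let\phi\varphi
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zq}{\mathbf{Z}_q}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bt}{\widetilde{\mathbf{B}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\wo}{\mathbin{\widehat{\otimes}}}
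\newcommand{\ga}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title{Galois families among multivariable $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poyeton and Vanni attach an overconvergent family of multivariable $(\phi,\Gamma)$-modules to a family of $p$-adic representations of a product of $\delta$ local Galois groups, provided it has a stable free lattice. We turn this construction into an equivalence of categories, over an arbitrary $\Qp$-Banach algebra and without a lattice. A family over the multivariable Robba ring comes from representations if and only if $\delta$ explicit one-variable families do, namely its restrictions to lines on which the other coordinates are torsion points. We also determine exactly which sets of lines can be used for this test.
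\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Qp$, with absolute Galois group $\G_K$. By work of Fontaine, Cherbonnier--Colmez and Kedlaya \cite{Fon90,CC98,Ked04}, $p$-adic representations of $\G_K$ are equivalent to $(\phi,\Gamma)$-modules over the Robba ring which are pure of slope zero. Berger and Colmez \cite{BC08} constructed the functor from representations to modules for families over a Banach algebra $S$. Their functor misses some \'etale families, such as Chenevier's example $\phi(e)=Ye$ over $\Qp\langle Y,Y^{-1}\rangle$ \cite[Rem.~4.2.10]{BC08}. Kedlaya and Liu \cite{KL10} inverted it near the classical points of an affinoid where the fibre is \'etale. Hellmann \cite{Hel16} constructed, in a reduced space of finite type, the open subspace over which it can be inverted.

Now let $\Delta$ be a set with $\delta\geq1$ elements, let $K_\alpha$ be a finite extension of $\Qp$ for each $\alpha\in\Delta$, and put $\G=\prod_\alpha\G_{K_\alpha}$. Representations of $\G$ are classified by overconvergent \'etale $(\phi,\Gamma)$-modules in $\delta$ variables $T_\alpha$ \cite{Zab18,PZ21,CKZ21}. The main theorem of Poyeton and Vanni \cite[\S4.4]{PV25} attaches such a module to a free family of representations of $\G$ which has a stable free $\OO_S$-lattice. They point out that their functor is not an equivalence, and they do not describe its image.

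In this article we describe that image. Throughout, $S$ is any commutative $\Qp$-Banach algebra. It need not be noetherian, reduced or sheafy, and nothing is assumed on its residue fields. A \emph{family of representations} is a finite projective $S$-module with a continuous linear action of $\G$. Our $(\phi,\Gamma)$-modules live over the multivariable Robba ring (Definition~\ref{def module}) and are not assumed to be \'etale. The first step is to remove the hypotheses of \cite{PV25}.

\begin{main}\label{thm A}
There is a fully faithful tensor functor $V\mapsto\D(V)$ from all families of representations of $\G$ over $S$ to $(\phi,\Gamma)$-modules over $S$. It commutes with arbitrary base change, and $\D(V)$ and $V$ become canonically isomorphic over the perfect period rings.
\end{main}

This follows fairly formally from \cite{BC08}. The substance of the paper is the determination of the essential image. Let $D$ be a $(\phi,\Gamma)$-module, let $\alpha\in\Delta$, and let $z=(z_\beta)_{\beta\neq\alpha}$ be a tuple of elements of $\overline{\mathbf Q}_p$ of small positive valuation. Divide $D$ by the minimal polynomials of the $z_\beta$ over $\Qp$, evaluated at the $T_\beta$. The result is a $(\phi,\Gamma)$-module over $S$ in the single variable $\alpha$, which we call a \emph{slice} of $D$ in the direction $\alpha$. Its \emph{type} is the pair $(\alpha,\tau)$, where $\tau$ is the set of those $\beta$ for which $1+z_\beta$ is a root of unity. An \emph{axis} is a slice with $\tau=\Delta\setminus\{\alpha\}$.

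A \emph{geometric point} of $S$ is a continuous homomorphism to a complete algebraically closed extension $L$ of $\Qp$. A one-variable module over $L$ can be viewed as a module over the Robba ring of Laurent series in $T$ with coefficients in $L$. We call it \emph{\'etale and residually finite} if it has a basis in which the matrix of $\phi$ has all its Laurent coefficients in $\OO_L$, and reduces modulo $\mathfrak m_L$ to an element of $\GL_n(\Fq(\!(T)\!))$ for some finite field $\Fq$.

\begin{main}\label{thm B}
Let $D$ be a $(\phi,\Gamma)$-module over $S$, and choose one axis $D_\alpha$ in each direction $\alpha$. The following are equivalent:
\begin{enumerate}
\item[(a)] $D\simeq\D(V)$ for a family $V$ of representations of $\G$;
\item[(b)] each $D_\alpha$ comes from a family of representations of $\G_{K_\alpha}$;
\item[(c)] each $D_\alpha$ is \'etale and residually finite at every geometric point of $S$.
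\end{enumerate}
Thus $\D$ is an equivalence from families of representations of $\G$ to modules satisfying {\rm(c)}.
\end{main}

Condition (c) involves only the Frobenius operators. Chenevier's example violates it at the Gauss point. If $S$ is a finite extension of $\Qp$, the theorem says that $D$ comes from a representation exactly when its $\delta$ axes are pure of slope zero.

One might hope that any $\delta$ slices in distinct directions would do. This is false, and the exact answer is the following.

\begin{main}\label{thm C}
Whether a slice of a given module comes from a family of representations depends only on its type. If $S\neq0$ and $\Sigma$ is a set of types, the following are equivalent:
\begin{enumerate}
\item[(i)] a $(\phi,\Gamma)$-module over $S$ comes from a family of representations as soon as its slices with type in $\Sigma$ do;
\item[(ii)] every direction occurs in $\Sigma$, and for all $\alpha\neq\beta$ the set $\Sigma$ contains a type $(\alpha,\tau)$ with $\beta\in\tau$ or a type $(\beta,\tau)$ with $\alpha\in\tau$.
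\end{enumerate}
\end{main}

The example behind the necessity of (ii) also gives a negative answer to the question at the end of \cite[\S7]{PV25}: weak admissibility, as defined there, does not imply admissibility (Remark~\ref{rem wa}).

As in the usual proofs of Drinfeld's lemma, we regard $D$ as a one-variable family parametrized by the other variables. If one member of this family comes from a representation, so do the nearby members. The action of $\Gamma$ in the other variables forces the Galois group to act on them through a fixed finite-dimensional algebra. A finiteness lemma, which is a variant of the estimate in \cite[Prop.~3.3.2]{KPX14}, then continues the solutions to the whole parameter space. We deduce that the bad members lie along a union of torsion hyperplanes (Proposition~\ref{prop hyperplanes}). To pass from fields to Banach algebras we prove a non-archimedean form of the invertibility theorem of Bochner and Phillips \cite{BP42}. For $\delta=1$, the resulting pointwise criterion extends the one of \cite{Hel16} to arbitrary Banach algebras. The idea that the obstruction for \'etale families is residual is due to \cite{KL10}.

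\section{Non archimedean functional analysis}

Banach algebras are commutative $\Qp$-algebras unless they are algebras of operators. We write $\OO_S$ for the unit ball of $S$, $\MM(S)$ for its Berkovich spectrum, and $\HH(y)$ for the completed residue field at $y$. The space $\MM(S)$ is compact, and every maximal ideal of $S$ is the kernel of one of its points \cite[Ch.~1]{Brk90}. Unadorned completed tensor products are over $\Qp$.

Every $\Qp$-Banach space is isomorphic to some $c_0(X,\Qp)$, and its closed subspaces are complemented \cite[\S10]{Sch02}. Hence $\wo$ preserves kernels and short exact sequences. It also preserves isometric embeddings \cite[\S17]{Sch02}. If $A$ is a noetherian Banach algebra and $B$ a Banach space, then $N\otimes_A(A\wo B)=N\wo B$ for finite $A$-modules $N$, so $A\wo B$ is flat over $A$. For an extension $\Omega/L$ of complete fields, the functor $\wo_L\Omega$ also preserves kernels, as one sees by reducing to subspaces of countable type \cite[\S2.2]{KL15}.

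Let $F_1,F_2$ be Banach spaces and let $a\in\Hom(F_1,F_2)\wo S$, where $\Hom$ carries the operator norm. We say that $a$ \emph{splits} over a Banach $S$-algebra $S'$ if $ab=1$ for some $b\in\Hom(F_2,F_1)\wo S'$. For $g_1,\dots,g_m,h\in S$, let $S\langle g,h^{-1}\rangle$ be the quotient of $S\langle X_1,\dots,X_m,Y\rangle$ by the closure of the ideal $(X_i-g_i,\,1-hY)$.

\begin{lemm}\label{lem BP}
\begin{enumerate}
\item If $a$ splits over $\HH(y)$, then it splits over some $S\langle g,h^{-1}\rangle$ with $|g_i(y)|<1<|h(y)|$.
\item If $a$ splits over $\HH(y)$ for all $y\in\MM(S)$, then it splits over $S$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that the norm of $F_2$ takes its nonzero values in $p^{\mathbf Z}$. Then $\End(F_2)$ has an orthonormal basis $(e_i)$.

(1) Fractions of elements of $S$ are dense in $\HH(y)$. So there are $b\in\Hom(F_2,F_1)\otimes S$ and $h\in S$ with $1<|h(y)|\leq p$ such that $h-ab=\sum e_i\otimes c_i$ with $|c_i(y)|<1/p$ for all $i$. Only finitely many $c_i$ have norm greater than $1/p$. Let the $g_j$ be the corresponding elements $c_i/p$. Over $S\langle g,h^{-1}\rangle$ we have $\|1-abh^{-1}\|\leq1/p$, so $abh^{-1}$ is invertible.

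(2) Suppose first that $a$ splits over $S\langle f\rangle$ and over $S\langle f^{-1}\rangle$ for some $f\in S$. Put $\mathcal A=\End(F_2)\wo S$, and let $\mathfrak r$ be the right ideal of $\mathcal A$ formed by the elements $ab$. Lift a splitting over $S\langle f\rangle$ to an element $b$ over $S\langle X\rangle$. Then $1-ab$ lies in the closure of $(X-f)\mathcal A\langle X\rangle$, so $ab+(X-f)c$ is a unit for some $c\in\mathcal A\langle X\rangle$. Multiplying on the right by its inverse, we may assume that it equals $1$. Write $c=\sum c_nX^n$. Modulo $\mathfrak r$ we get $1\equiv-fc_0$ and $c_{n-1}\equiv fc_n$, hence $1\equiv-f^{n+1}c_n$.

In the same way, an identity $ab'+(1-fY)\sum c'_nY^n=1$ gives $f^n\equiv c'_n$. Therefore $1+c'_{n+1}c_n\in\mathfrak r$. This element is a unit for large $n$, so $a$ splits over $S$.

We conclude by Tate's reduction to Laurent coverings. By (1) and compactness, $\MM(S)$ is covered by finitely many open sets $\{|g_i|<1<|h|\}$ such that $a$ splits over the corresponding algebras $S\langle g,h^{-1}\rangle$. Let $f_1,\dots,f_k$ be all the functions which occur. If one of the $2^k$ algebras $S\langle f_1^{\pm1}\rangle\cdots\langle f_k^{\pm1}\rangle$ is nonzero, it has a point, which lies in one of these open sets. The strict inequalities force the sign $+$ for its $g_i$ and the sign $-$ for its $h$. Our algebra thus receives a map from $S\langle g,h^{-1}\rangle$. So $a$ splits over all $2^k$ algebras, and the first case applies repeatedly.
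\end{proof}

\section{Rings of periods and $(\phi,\Gamma)$-modules}

\subsection{Classical rings of periods}

We refer to \cite{Ber02,BC08,KL15} for this material. Let $C^\flat$ be the tilt of $\mathbf C_p$ and let $\epsilon\in C^\flat$ be a compatible system of primitive $p$-power roots of unity. Normalize $|\epsilon-1|=1/p$, and put $T=[\epsilon]-1$. For $s>0$ set
\[
\Big|\sum p^k[x_k]\Big|_s=\sup_k p^{-k}|x_k|^s .
\]
Our $s$ is the inverse of the radius used in \cite{PV25}. The function $s\mapsto\log|x|_s$ is convex.

All intervals $I\subset(0,\infty)$ are closed, with rational endpoints. The ring $\Bt^I$ is the completion of $W(\OO_{C^\flat})[1/p,1/[\epsilon-1]]$ for $|\cdot|_I=\max_{s\in I}|\cdot|_s$. Frobenius is an isometric isomorphism $\Bt^I\to\Bt^{I/p}$. The ring $\At^\dagger$ consists of the $x\in W(C^\flat)$ with $|x|_r<\infty$ for some $r>0$. It is a discrete valuation ring with residue field $C^\flat$, and each of its elements satisfies $|x|_s\leq p^{cs}$ for some $c$ and all small $s$.

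Let $H_K$ be the Galois group of $\overline K/K(\mu_{p^\infty})$ and let $\Gamma_K=\G_K/H_K$. We have the usual imperfect subrings $\A_K^\dagger\subset\At^\dagger$, with residue field $\mathbf E_K$, and $\B_K^I\subset\Bt^I$ for $I\subset(0,r]$. Here and below $r$ is taken small enough, in terms of the fields involved, for the following facts to hold.

\begin{enumerate}
\item[(R1)] $\B^I_{\Qp}$ is the ring of functions on the annulus $v_p(T)\in I$, with its Gauss norms. For $K'/K$ finite, $\B^I_{K'}$ has a basis over $\B_K^I$, independent of $I$, whose image under $\phi$ is again a basis. If $K'/K$ is Galois, then $\B^I_{K'}/\B^I_K$ and $\A^\dagger_{K'}/\A_K^\dagger$ are finite \'etale and Galois with group $H_K/H_{K'}$.
\item[(R2)] Elements of $\Bt^I$ and $\Bt^{I'}$ which agree on $I\cap I'\neq\emptyset$ glue uniquely to $I\cup I'$. The same holds for $\B_K^I$.
\item[(R3)] (Tate--Sen conditions, \cite[Prop.~1.1.12]{Ber08a}.) Fix $I$. For large $m$ there is a continuous $\Gamma_K$-equivariant projector $R_m$ from $(\Bt^I)^{H_K}$ onto $\phi^{-m}(\B_K^{I/p^m})$, linear over the latter ring. There is a constant $C$ such that, for large $m$ and for $\gamma\in\Gamma_K$ with $v_p(\chi_{\mathrm{cycl}}(\gamma)-1)\leq m$, the operator $\gamma-1$ has an inverse of norm at most $C$ on $\ker R_m$.
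\end{enumerate}

The next lemma is of a familiar kind. We give the proof because the constant matters.

\begin{lemm}\label{lem perturb}
\begin{enumerate}
\item The sequence $0\to\Qp\to\Bt^{[s,ps]}\xrightarrow{\phi-1}\Bt^{[s,s]}\to0$ is exact, and every $f$ has a preimage of norm at most $|f|_s$.
\item Let $P$ be a square matrix over $S\wo\Bt^{[s,s]}$ with $|P-1|_s<1$. Then $P\phi(U)=U$ for some invertible matrix $U$ over $S\wo\Bt^{[s,ps]}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The kernel is $\Qp$ by \cite[\S5.2]{KL15}. Every $f$ is a convergent sum of terms $p^k[x]$ of norm at most $|f|_s$, so we may take $f=[x]$. If $|x|<1$, take $u=-\sum_{n\geq0}[x^{p^n}]$. If $|x|\geq1$, take $u=[x^{1/p}]w$, where $w\in W(\OO_{C^\flat})$ solves $\phi(w)-[x^{1/p-1}]w=1$. Such a $w$ is found by successive approximation, as $C^\flat$ is algebraically closed. In both cases $\phi(u)-u=[x]$ and $|u|_{[s,ps]}\leq|x|^s$.

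(2) Choose $\eta>1$ with $\eta^2|P-1|_s<1$. By (1) and the definition of the tensor norm, there is a matrix $u$ with $\phi(u)-u=P-1$ and $|u|\leq\eta|P-1|_s$. Then $P_1=(1-u)^{-1}P\phi(1-u)$ satisfies $|P_1-1|_s\leq\eta^2|P-1|_s^2$. We iterate and take the product of the matrices $1-u$.
\end{proof}

\subsection{Multivariable rings and $(\phi,\Gamma)$-modules}

Put $H=\prod H_{K_\alpha}$ and $\Gamma=\prod\Gamma_{K_\alpha}$. A \emph{box} is a product of intervals $I=\prod I_\alpha$. We set
\[
\B_S^I=S\wo\widehat{\bigotimes}_\alpha\B_{K_\alpha}^{I_\alpha},\qquad
\Bt_S^I=S\wo\widehat{\bigotimes}_\alpha\Bt^{I_\alpha}.
\]

\begin{defi}\label{def module}
A \emph{$(\phi,\Gamma)$-module over $S$} consists, for some $r>0$, of finite projective $\B_S^I$-modules $D^I$ for the boxes $I\subset(0,r]^\Delta$, compatible with restriction. It carries a continuous semilinear action of $\Gamma$ and semilinear maps $\phi_\alpha:D^I\to D^{I'}$, where $I'$ is obtained from $I$ by dividing $I_\alpha$ by $p$. All these operators commute, and the linearizations of the $\phi_\alpha$ are isomorphisms. Morphisms need only be defined after shrinking $r$.
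\end{defi}

A projective $(\phi,\Gamma)$-module over the multivariable Robba ring of \cite{PV25} gives such a system by restriction to boxes.

Put $\Dt^I=\Bt_S^I\otimes_{\B_S^I}D^I$. Let $\V(D)$ be the module of compatible systems $v=(v_I)$, with $v_I\in\Dt^I$, which are fixed by every $\phi_\alpha$. It is an $S$-module with a continuous action of $\G$. By (R2) and the bijectivity of $\phi$, it can be computed on any box $[s,ps]^\Delta$ with $ps\leq r$: it is the set of $v\in\Dt^{[s,ps]^\Delta}$ such that $\phi_\alpha(v)=v$ on the face $s_\alpha=s$, for all $\alpha$. In particular it does not depend on $r$. By Lemma~\ref{lem perturb}(1), $\V$ of the trivial module of rank one is $S$.

\begin{defi}
We call $D$ \emph{admissible} if $\V(D)$ is finite projective over $S$ and the maps $\Bt_S^I\otimes_S\V(D)\to\Dt^I$ are isomorphisms.
\end{defi}

\begin{lemm}\label{lem formal}
\begin{enumerate}
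\item $D$ is admissible if and only if the identity lies in the image of $\V(D)\otimes_S\V(D^\vee)\to\V(D\otimes D^\vee)$. Admissible modules are stable under direct sums, direct summands, tensor products, duals and base change, and $\V$ commutes with these operations on them.
\item If $\Omega/L$ is an extension of complete fields, a module $D$ over $L$ is admissible if and only if $D_\Omega$ is.
\item Restriction of scalars from the $\B_{K_\alpha}^{I_\alpha}$ to the $\B_{\Qp}^{I_\alpha}$ turns $D$ into a module for the fields $K_\alpha\cap\Qp(\mu_{p^\infty})$. This operation commutes with taking slices, and it preserves and reflects admissibility.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The condition says that $\Dt$ is a direct summand of some $\Bt_S^{\,n}$, compatibly with the $\phi_\alpha$. The corresponding projector then has entries in $S$. All the assertions follow from this.

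(2) As $\V$ is a kernel, it commutes with $\wo_L\Omega$. If $D_\Omega$ is admissible, the three spaces in (1) are therefore finite-dimensional, and the condition in (1) descends to $L$.

(3) By (R1), the restriction is a $(\phi,\Gamma)$-module. Over the perfect rings it becomes the direct sum of the conjugates $h^*\Dt$, for $h\in\prod H_{\Qp}/H_{K_\alpha}$. Now apply (1). The assertion on slices is clear from their definition.
\end{proof}

\section{Overconvergent families without lattices}

\begin{prop}\label{prop invariants}
For every $(\phi,\Gamma)$-module $D$ there is $r'>0$ such that $v_I\in D^I$ for all $v\in\V(D)^{\G}$ and all boxes $I\subset(0,r']^\Delta$.
\end{prop}

\begin{proof}
Let $I=[r/p,r]^\Delta$. Choose finitely many $e_j\in D^I$ and $e_j^\vee\in(D^I)^\vee$ with $\sum e_j\otimes e_j^\vee=\mathrm{id}$. For each $\alpha$, choose $\gamma_\alpha\neq1$ in $\Gamma_{K_\alpha}$ so close to $1$ that all the elements $((\gamma_\alpha-1)e_i^\vee)(e_j)$ have norm less than $1/C$. Take $m$ large enough for (R3) to apply to all the $\gamma_\alpha$. Write $R_{\alpha}$ for $R_m$ acting on the factor $\alpha$.

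If $v\in\V(D)^\G$, the coordinates $e_i^\vee(v_I)$ lie in $S\wo\widehat\bigotimes_\alpha(\Bt^{I_\alpha})^{H_{K_\alpha}}$. The vector $w=(1-R_\alpha)v_I$ is fixed by $\gamma_\alpha$. Its coordinates $w_i\in\ker R_\alpha$ thus satisfy
\[
(\gamma_\alpha-1)w_i=\sum_j\big((\gamma_\alpha-1)e_i^\vee\big)(e_j)\,w_j .
\]
By (R3) this forces $w=0$. So $v_I$ is fixed by all the $R_\alpha$. Applying $\prod_\alpha\phi_\alpha^m$ gives $v_{I/p^m}\in D^{I/p^m}$. The translates of $I/p^m$ under the $\phi_\alpha$ cover $(0,r/p^m]^\Delta$, and we conclude by (R2).
\end{proof}

We use the theorem of Berger and Colmez in the following form.

\begin{theo}[{\cite[Prop.~3.2.6 and 4.2.8]{BC08}}]\label{thm BC}
Let $K'/K$ be a finite Galois extension. There is $r>0$, depending only on $K'/K$, with the following property. Let $A$ be a Banach algebra, and let $\Lambda$ be a free $\OO_A$-representation of $\G_K$ such that $\G_{K'}$ acts trivially on $\Lambda/12p\Lambda$. For $I\subset(0,r]$, the module $(A\wo\Bt^I)\otimes\Lambda$ contains a canonical free $A\wo\B_{K'}^I$-submodule. It is fixed by $H_{K'}$, stable under $\G_K$, and compatible with $\phi$. It has a basis, independent of $I$, whose matrix $M$ in a basis of $\Lambda$ satisfies $\sup_{0<s\leq r}|M-1|_s<1$. Its formation commutes with isomorphisms of $\Lambda$ and with contractive base change in $A$.
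\end{theo}

This is the module of loc.\ cit., moved by a power of $\phi$ and extended to $I$. The matrix constructed there satisfies $M\equiv1\bmod p$ and $|M-1|_r<1$, which gives the bound by convexity. The last assertion follows from the uniqueness proved there.

\begin{theo}\label{thm equivalence}
The functor $\V$ is an equivalence from admissible $(\phi,\Gamma)$-modules over $S$ to families of representations of $\G$ over $S$.
\end{theo}

\begin{proof}
Full faithfulness is Proposition~\ref{prop invariants} applied to $D^\vee\otimes D'$.

Suppose next that $V=\Lambda[1/p]$ for a free $\OO_S$-representation $\Lambda$, with matrices $\rho(g)$. Choose finite Galois extensions $K'_\alpha/K_\alpha$ such that $\prod\G_{K'_\alpha}$ acts trivially on $\Lambda/12p\Lambda$. Write $\Delta=\{1,\dots,\delta\}$, choose one $r$ for which Theorem~\ref{thm BC} applies to all these extensions, and let $I\subset(0,r]^\Delta$.

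In the first variable, Theorem~\ref{thm BC} gives a free module over $S_1=S\wo\B^{I_1}_{K'_1}$. It is stable under $\G$, because the other factors act by automorphisms of $\Lambda$. Let $\Lambda_1$ be the $\OO_{S_1}$-span of its basis. Since $|M^{\pm1}|\leq1$, this is the set of its vectors whose coordinates in a basis of $\Lambda$ have norm at most $1$. So $\Lambda_1$ is stable under $\G$ and compatible with $\phi_1$ and with shrinking $I_1$. An element $g$ of the other factors acts on it through $M^{-1}\rho(g)M$. This action is continuous, and $\G_{K'_\beta}$ acts trivially modulo $12p$ for $\beta\geq2$.

We may therefore apply Theorem~\ref{thm BC} to $(S_1,\Lambda_1)$ in the second variable, and so on. At each step the operators attached to the other variables, and restriction in those variables, respect the new module by the last assertion of that theorem. We end with compatible free modules over the rings $S\wo\widehat\bigotimes_\alpha\B^{I_\alpha}_{K'_\alpha}$, whose bases are bases of $\Bt_S^I\otimes_S V$. By (R1) and Galois descent, their $H$-invariants form an admissible module $D$ with $\V(D)=V$.

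Finally let $V$ be arbitrary. Choose $V'$, with trivial action, such that $V\oplus V'\simeq S^n$. An open subgroup $\G'$ preserves $\OO_S^n$. Then $\Lambda=\mathrm{Ind}_{\G'}^\G\OO_S^n$ is a free $\OO_S$-representation, and $V$ is the image of an equivariant projector $e$ on $\Lambda[1/p]$. By full faithfulness $e$ acts on the module attached to $\Lambda$, and its image is the required module.
\end{proof}

Let $\D$ be a quasi-inverse of $\V$. Theorem~\ref{thm A} follows from Theorem~\ref{thm equivalence} and Lemma~\ref{lem formal}(1). Moreover, a module comes from a family of representations if and only if it is admissible.

\begin{rema}
If $V$ has a stable free lattice, the module $\D^{\dagger,\underline s}(V)$ of \cite[\S4.4]{PV25} becomes isomorphic to $V$ over the perfect rings. Its extension to the Robba ring is therefore $\D(V)$. The last step of the proof also removes the lattice hypothesis from their statement over the bounded rings. Indeed $1+p^Ne$ is an automorphism of $\Lambda$ for large $N$, so $e$ preserves their module for $\Lambda$, and the conclusions of their theorem pass to direct summands.
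\end{rema}

\section{Admissibility in one variable}

By Lemma~\ref{lem formal}(3) we may assume, until the end of \S\ref{subs proofs}, that each $K_\alpha$ is contained in $\Qp(\mu_{p^\infty})$. The imperfect rings are then rings of Laurent series in the $T_\alpha$, and $\Gamma_{K_\alpha}$ is an open subgroup of $\mathbf Z_p^\times$. In this section $\delta=1$.

\begin{prop}\label{prop pointwise}
Let $D$ be a one-variable $(\phi,\Gamma)$-module over $S$.
\begin{enumerate}
\item $D$ is admissible if and only if it is admissible at every geometric point of $S$.
\item If $D$ has constant rank, the set of $y\in\MM(S)$ such that $D_{\HH(y)}$ is admissible is open.
\end{enumerate}
\end{prop}

\begin{proof}
Consider $\partial=\phi-1:\Dt^{[s,ps]}\to\Dt^{[s,s]}$, whose kernel is $\V(D)$. Write $\Dt^{[s,ps]}$ as the image of an $n\times n$ projector $\pi$. Put $F=(\Bt^{[s,ps]})^n$ and $F'=(\Bt^{[s,s]})^n$. The map
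\[
a(v,w)=\partial(\pi v)+(1-\pi)w
\]
is built from $\phi$, restriction, and multiplication by matrices. It is thus given by an element of $\Hom(F\oplus F',F')\wo S$.

Suppose that $D_{\HH(y)}$ is admissible. Let $\Theta$ be the matrix whose columns form a basis of $\V(D_{\HH(y)})$, and let $\Theta'$ be the matrix of the dual basis, so that $\Theta\Theta'=\pi$. Let $\sigma$ be a continuous linear section of the surjection in Lemma~\ref{lem perturb}(1). Then $w\mapsto(\Theta\sigma(\Theta'w),(1-\pi)w)$ splits $a$ over $\HH(y)$.

(1) Assume that $D$ is admissible at all geometric points, hence over all $\HH(y)$ by Lemma~\ref{lem formal}(2). By Lemma~\ref{lem BP}(2), $\partial$ has a continuous $S$-linear section. Its kernel therefore commutes with completed base change. So the image of $\V(D)$ spans the finite-dimensional space $\V(D_{\HH(y)})$, for every $y$. Every maximal ideal of $\Bt_S^{[s,ps]}$ is the kernel of a point lying over some $y$. By Nakayama's lemma, $\V(D)$ generates $\Dt^{[s,ps]}$. The same holds for $D^\vee$.

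We obtain maps, compatible with $\phi$,
\[
(\Bt_S^{[s,ps]})^k\xrightarrow{\ u\ }\Dt^{[s,ps]}\xrightarrow{\ u'\ }(\Bt_S^{[s,ps]})^l,
\]
where $u$ is a split surjection and $u'$ a split injection of modules. The matrix $Q=u'u$ has entries in $S$, and $QXQ=Q$ for some matrix $X$ over $\Bt_S^{[s,ps]}$. Applying a continuous linear form on $\Bt^{[s,ps]}$ which sends $1$ to $1$, we may assume that $X$ has entries in $S$. Then $uXu'=\mathrm{id}$, so $D$ is admissible by Lemma~\ref{lem formal}(1). The converse is base change.

(2) Let $d$ be the rank, and suppose that $D_{\HH(y)}$ is admissible. Apply Lemma~\ref{lem BP}(1) to the operator $a$ of $D\oplus D^\vee$, and let $S'=S\langle g,h^{-1}\rangle$ be the resulting algebra. As above, there are $v_1,\dots,v_d\in\V(D_{S'})$ and $v'_1,\dots,v'_d\in\V(D^\vee_{S'})$ which give bases at $y$. The element $\det\langle v_i,v'_j\rangle$ of $S'$ is nonzero at $y$. At every point where it is nonzero, the $v_i$ form a basis of $\Dt$. These points form a neighbourhood of $y$ in $\MM(S)$.
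\end{proof}

\begin{prop}\label{prop residual}
A one-variable $(\phi,\Gamma)$-module $D$ over a complete algebraically closed field $L$ is admissible if and only if it is \'etale and residually finite.
\end{prop}

\begin{proof}
We view $\Zq=W(\Fq)$ inside $\OO_L$. By the Cartan decomposition, every element of $\GL_n(\Fq(\!(T)\!))$ lifts to $\GL_n(\Zq[\![T]\!][1/T])$.

Suppose that $D$ is \'etale and residually finite. Let $P$ be the matrix of $\phi$, and let $P_0$ be such a lift of its reduction. \'Etale $\phi$-modules over $C^\flat$ are trivial. So there is $Y\in\GL_n(\Zq\otimes\At^\dagger)$ with $Y^{-1}P_0\phi(Y)\equiv1\bmod p$. For some $c$ and all small $s$ we have $|Y^{-1}|_s|\phi(Y)|_s\leq p^{cs}$.

Fix an integer $N>c$. The terms of $P-P_0$ of degree at least $N$ have norm at most $p^{-Ns}$. The sum of the other terms has coefficients in $\mathfrak m_L$ and converges on an annulus, so its norm tends to a limit less than $1$ as $s\to0$. Hence $|P-P_0|_s\leq p^{-Ns}$, and $|Y^{-1}P\phi(Y)-1|_s<1$, for small $s$. By Lemma~\ref{lem perturb}(2), $D$ is admissible.

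Conversely, let $D=\D(V)$. The sum of the finitely many translates of any free lattice in $V$ is a stable free lattice. The group $\G_K$ acts on its reduction through a finite quotient. In a suitable basis, the reduction is thus block upper triangular, with irreducible diagonal blocks defined over some $\Fq$. By compactness, the entries below the blocks have absolute value at most some $\theta<1$. Rescale the blocks of the basis by scalars of distinct, suitably ordered absolute values close to $1$. We get a basis $v$, written as a row, in which the representation $\rho$ is integral and its reduction $\bar\rho$ has values in $\GL_n(\Fq)$.

Let $K'$ and $M$ be as in Theorem~\ref{thm BC}. By Hilbert's Theorem 90, there is $\overline Y\in\GL_n(\Fq\otimes\mathbf E_{K'})$ with $\bar\rho(h)h(\overline Y)=\overline Y$ for $h\in H_K$. The matrix $\overline Y^{-1}\phi(\overline Y)$ lies in $\GL_n(\Fq(\!(T)\!))$; let $P_0$ be a lift of it as above. Lift $\overline Y$ to $Y\in\GL_n(\Zq\otimes\A_{K'}^\dagger)$, and choose $\omega\in\A^\dagger_{K'}$ with trace $1$ over $\A_K^\dagger$. Define an $H_K$-invariant row
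\[
e=\sum_{h\in H_K/H_{K'}}h(\omega\,vMY)=vX .
\]
Write $X\approx X'$ if $\limsup_{s\to0}|X-X'|_s<1$. Since $M\approx1$ and $\rho(h)h(Y)\approx Y$, we have $X\approx Y$, and so $(MY)^{-1}X\approx1$. After shrinking $r$, the row $e$ is therefore a basis of the module of Theorem~\ref{thm BC}, and hence of $D$. The matrix of $\phi$ in this basis is $X^{-1}\phi(X)\approx P_0$. It differs from $P_0$ by a series with coefficients in $\mathfrak m_L$, as required.
\end{proof}

\section{Slices of multivariable $(\phi,\Gamma)$-modules}

Let $D$ be a $(\phi,\Gamma)$-module over $S$ and let $\alpha\in\Delta$. For a box $J$ in the variables $\beta\neq\alpha$, put $A^J=S\wo\widehat\bigotimes_{\beta\neq\alpha}\B_{\Qp}^{J_\beta}$. The modules $D^{I\times J}$, for varying intervals $I$, form a one-variable $(\phi,\Gamma)$-module $M^J$ over $A^J$.

Suppose that $S=L$ is a complete algebraically closed field. Let $Y_\alpha$ be the set of $z\in L^{\Delta\setminus\{\alpha\}}$ with $0<v_p(z_\beta)\leq r$ for all $\beta$. Let $M_z$ be the fibre of $M^J$ at $z$, and put
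\[
Z_\alpha(D)=\{z\in Y_\alpha : M_z\text{ is not admissible}\}.
\]
We call $z_\beta$ \emph{torsion} if $1+z_\beta$ is a root of unity. A \emph{torsion hyperplane of index $\beta$} is the subset of $Y_\alpha$ on which $z_\beta$ takes a given torsion value.

The group $\Gamma_{K_\beta}$ acts by $z_\beta\mapsto(1+z_\beta)^c-1$. If $z$ has no torsion coordinate, its orbit under an open subgroup of $\prod_{\beta\neq\alpha}\Gamma_{K_\beta}$ contains a product of infinite sets. Such a product is Zariski dense in any closed polydisc or polyannulus containing it.

\subsection{Analytic continuation of solutions}

\begin{lemm}\label{lem finite}
Let $N$ be a one-variable $(\phi,\Gamma)$-module over a noetherian Banach algebra $A$. Then $\V(N)^{\G_K}$ is a finite $A$-module. If $A'$ is a flat Banach $A$-algebra, then $A'\otimes_A\V(N)^{\G_K}=\V(N_{A'})^{\G_K}$.
\end{lemm}

\begin{proof}
By Proposition~\ref{prop invariants}, for small $s$ the module $\V(N)^{\G_K}$ is the set of vectors of $N^{[s,ps]}$ fixed by $\phi$ and $\Gamma_K$, and the same holds over $A'$. Embed $N^{[s,ps]}$ as a direct summand of $F=(\B_A^{[s,ps]})^n$. The linearized Frobenius and its inverse are given by matrices $P$ and $P'$ over $\B_A^{[s,s]}$. A $\phi$-invariant vector satisfies
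\[
v=P\phi(v),\qquad\phi(v)=P'v,
\]
where $\phi$ now acts on coordinates.

Let $\psi:\B_A^{[s,s]}\to\B_A^{[ps,ps]}$ be the usual left inverse of $\phi$. It preserves power series and satisfies $\psi(\phi(f)g)=f\psi(g)$. Since $T$ divides $\phi(T)$, it preserves the series with exponents at least $-m$, for each $m\geq0$. Write $f=f_++f_-$ for the decomposition into nonnegative and negative exponents, and define a bounded $A$-linear operator on $F$ by
\[
\kappa(v)=\big(P\phi(v)\big)_++\big(\psi(P'v)\big)_- .
\]
Every $\phi$-invariant vector, over $A$ or over $A'$, satisfies $\kappa(v)=v$.

We claim that $\kappa$ is a limit, in operator norm, of operators with values in Laurent polynomials of bounded degree. We may replace $P$ and $P'$ by Laurent polynomials. Let $v$ range over the unit ball of $F$. The series $\phi(v_-)$ has only negative exponents, and $\phi(v_+)$ is bounded for $|\cdot|_{s/p}$. So the part of $\phi(v)$ of degree greater than $m$ tends to $0$ for $|\cdot|_s$, uniformly in $v$, as $m\to\infty$. This proves the claim for the first term of $\kappa$. Likewise $v_-$ is bounded for $|\cdot|_{ps}$, so the part of $v$ of degree less than $-m$ tends uniformly to $0$ for $|\cdot|_s$. This proves the claim for the second term.

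Thus $\kappa=\kappa_0+\kappa_1$, where $\|\kappa_1\|<1$ and $\kappa_0$ has values in the finite free direct summand $F_0$ of vectors with exponents in some interval $[-m,m]$. Put $F_1=(1-\kappa_1)^{-1}F_0$. All invariant vectors lie in $F_1$, and all invariant vectors over $A'$ lie in $A'\otimes_AF_1$. The conditions of belonging to $N$ and of being fixed by $\phi$ and $\Gamma_K$ can be tested on Laurent coefficients. They are given, over both $A$ and $A'$, by one family of linear forms on $F_1$. As $A$ is noetherian, finitely many of these forms suffice. So our two modules are the kernels of a map $F_1\to A^k$ and of its base change to $A'$.
\end{proof}

\begin{lemm}\label{lem coherent}
Let $S=L$ be a complete algebraically closed field, and write $A=A^J$ and $M=M^J$. Let $z$ be an $L$-point of $A$ such that $M_z$ is admissible. Then $\V(M)$ is a finite $A$-module. Moreover, for every sufficiently small closed polydisc $U$ around $z$, the module $M_U$ is admissible and $\OO(U)\otimes_A\V(M)=\V(M_U)$.
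\end{lemm}

\begin{proof}
By Proposition~\ref{prop pointwise}, $M_U$ is admissible for small $U$. The polydisc $U$ is stable under an open subgroup $\Gamma'$ of $\prod_{\beta\neq\alpha}\Gamma_{K_\beta}$. On the finite projective $\OO(U)$-module $\V(M_U)$, the semilinear action of $\Gamma'$ commutes with the linear action of $G=\G_{K_\alpha}$.

The $\Gamma'$-invariants of the fraction field of $\OO(U)$ are the constants. Indeed, let $f/g$ be invariant, and let $w\in U$ be a point with no torsion coordinate and $g(w)\neq0$. Then $g(w)f-f(w)g$ vanishes on the orbit of $w$, hence identically. By Artin's argument, invariant vectors which are independent over $L$ stay independent over this fraction field. Therefore $\End_{\OO(U)}(\V(M_U))^{\Gamma'}$ is finite-dimensional over $L$.

The image $E$ of $L[G]$ in this ring is thus a finite-dimensional algebra. Left multiplication makes it a continuous representation of $G$. The map $A\to\OO(U)$ is flat and injective, so $\V(M)$ embeds into $\V(M_U)$. Both are therefore $E$-modules. Let $N$ be the one-variable module $M\otimes\D(E)_A^\vee$. Then
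\[
\V(N)^G=\Hom_G(E,\V(M))=\V(M),
\]
and likewise $\V(N_U)^G=\V(M_U)$. We conclude by Lemma~\ref{lem finite}.
\end{proof}

\begin{prop}\label{prop hyperplanes}
Let $D$ be a $(\phi,\Gamma)$-module over a complete algebraically closed field $L$. Either $Z_\alpha(D)=Y_\alpha$, or $Z_\alpha(D)$ is a union of torsion hyperplanes. If $Z_\alpha(D)$ is empty, then every $M^J$ is admissible.
\end{prop}

\begin{proof}
Assume that some fibre is admissible, and let $J$ be any box containing such a point. Write $A=A^J$ and $M=M^J$. The ring $A$ is a regular affinoid domain. Put $W=\V(M)$ and $W'=\V(M^\vee)$, and define the ideal
\[
\ga=\{a\in A : a\cdot\mathrm{id}\text{ lies in the image of }W\otimes_AW'\to\V(M\otimes M^\vee)\}.
\]

\emph{The zero set of $\ga$ is the set of non-admissible points.} If $a(z)\neq0$ for some $a\in\ga$, then $M_z$ is admissible by Lemma~\ref{lem formal}(1). Conversely, let $M_z$ be admissible. Apply Lemma~\ref{lem coherent} to $D$, $D^\vee$ and $D\otimes D^\vee$. The cokernel of $W\otimes W'\to\V(M\otimes M^\vee)$ is finite and vanishes over a polydisc around $z$. So $\ga$ does not vanish at $z$.

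In particular $\ga\neq0$. If $Z_\alpha(D)$ is empty, then $\ga=A$, and $M$ is admissible by Lemma~\ref{lem formal}(1).

\emph{The zero set of $\ga$ is contained in the union of the torsion hyperplanes.} Indeed it is stable under $\prod_{\beta\neq\alpha}\Gamma_{K_\beta}$, and a point without torsion coordinate has a Zariski dense orbit.

\emph{The zero set of $\ga$ has pure codimension one.} Let $z$ be a point which lies on no component of codimension one. We show that $M_z$ is admissible. Let $R$ be the local ring of $A$ at $z$, and denote localization by a subscript $R$. Write $\Bt_A$ and $\Mt$ for the perfect ring and module on an interval $[s,ps]$. These are flat over $A$, and so are their analogues on $[s,s]$. The ideal $\ga_R$ is contained in no prime of height one of the regular ring $R$. Hence $\Hom_R(\ga_R,R)=R$, and by flatness $\Hom_R(\ga_R,\Mt_R)=\Mt_R$.

The evaluation map
\[
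\iota:\Mt_R\longrightarrow\Hom_R\big(W'_R,(\Bt_A)_R\big)=\Bt_A\otimes_A\Hom_R(W'_R,R)
\]
is injective, since its kernel is killed by $\ga$. We claim that it maps $W_R$ onto $\Hom_R(W'_R,R)$. Let $\lambda$ be such a linear form. If $a\cdot\mathrm{id}=\sum w_i\otimes w_i'$, then $w_a=\sum\lambda(w'_i)w_i$ satisfies $\iota(w_a)=a\lambda$. The map $a\mapsto w_a$ is therefore well defined and linear on $\ga_R$. So $w_a=aw$ for some $w\in\Mt_R$. There is no $R$-torsion, so $w$ is fixed by $\phi$ and $\iota(w)=\lambda$. This proves the claim.

It follows that the composite of $\Bt_A\otimes_AW_R\to\Mt_R$ with $\iota$ is bijective. As $\iota$ is injective, the first map is bijective. Reducing it modulo the maximal ideal of $R$ shows that $M_z$ is admissible.

Only finitely many torsion hyperplanes meet the polyannulus of $J$, and each meets it in an irreducible divisor. So the zero set of $\ga$ is a union of some of them. We conclude by letting $J$ grow.
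\end{proof}

\subsection{Removing a variable}

\begin{lemm}\label{lem lift}
Let $L$ be a complete algebraically closed field and let $z\in L$ satisfy $v_p(z)\in I$. There are a complete algebraically closed extension $\Omega$ of $L$ and a continuous $L$-algebra map $L\wo\Bt^I\to\Omega$ which sends $T$ to $z$.
\end{lemm}

\begin{proof}
It suffices to show that $T-z$ is not a unit. An inverse would be fixed by $H_{\Qp}$. Applying $R_m$ and then $\phi^m$, we would get an inverse of $(1+T)^{p^m}-1-z$ in $L\wo\B_{\Qp}^{I/p^m}$. But this polynomial has its roots in the annulus of $I/p^m$.
\end{proof}

\begin{lemm}\label{lem remove}
Let $D$ be a module over $S$, with $\delta\geq2$, such that every $M^J$ is admissible. Then the modules $W^J=\V(M^J)$ form a $(\phi,\Gamma)$-module $W$ over $S$ in the variables $\Delta\setminus\{\alpha\}$. If $W$ is admissible, so is $D$. For every geometric point $S\to L$ and every $\beta\neq\alpha$, the set $Z_\beta(D_L)$ is the inverse image of $Z_\beta(W_L)$ under the map which forgets $z_\alpha$.
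\end{lemm}

\begin{proof}
On admissible modules $\V$ commutes with base change. So the $W^J$ are compatible with restriction and inherit the operators $\phi_\beta$ and $\Gamma_{K_\beta}$. The action is continuous because $W^J$ is a closed submodule of the perfect module attached to $M^J$. We have equivariant isomorphisms
\[
\Bt^{I}\wo_{\B^{I}_{\Qp}}D^{I\times J}\simeq\Bt^I\wo W^J .
\]
Extending scalars to the perfect rings in the other variables gives the second assertion. Now fix $z_\alpha\in L$ and specialize along the map of Lemma~\ref{lem lift}. We find that the fibre of $D_L$ at $T_\alpha=z_\alpha$ becomes isomorphic to $W_L$ over $\Omega$. The last assertion follows by Lemma~\ref{lem formal}(2).
\end{proof}

\begin{coro}\label{cor symmetry}
Let $D$ be a module over a complete algebraically closed field. Let $\alpha\neq\beta$ satisfy $Z_\alpha(D)\neq Y_\alpha$ and $Z_\beta(D)\neq Y_\beta$. If $Z_\alpha(D)$ contains no torsion hyperplane of index $\beta$, then $Z_\beta(D)$ contains no torsion hyperplane of index $\alpha$.
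\end{coro}

\begin{proof}
Give non-torsion values to the other variables, and call $D'$ the resulting module in the variables $\alpha,\beta$. By Proposition~\ref{prop hyperplanes}, $Z_\alpha(D')$ is empty, so Lemma~\ref{lem remove} applies to $D'$. Hence $Z_\beta(D')$ is either empty or everything. It contains no non-torsion point, by Proposition~\ref{prop hyperplanes} for $Z_\beta(D)$. So it is empty, which gives the result.
\end{proof}

\begin{prop}\label{prop all slices}
A $(\phi,\Gamma)$-module $D$ over $S$ is admissible if and only if $Z_\alpha(D_L)$ is empty for all $\alpha$ and all geometric points $S\to L$.
\end{prop}

\begin{proof}
Suppose that $D$ is admissible and let $z\in Y_\alpha$. Apply Lemma~\ref{lem lift} to the coordinates of $z$ in turn. Over the resulting field $\Omega$, the perfect module attached to $M_z$ is a base change of $\Dt$. So $(M_z)_\Omega$ is admissible, and so is $M_z$.

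For the converse we argue by induction on $\delta$. The case $\delta=1$ is Proposition~\ref{prop pointwise}(1). In general, fix $\alpha$. A geometric point of $A^J$ is a geometric point $S\to L$ together with a point of $Y_\alpha$ in the polyannulus of $J$. By Proposition~\ref{prop pointwise}(1), every $M^J$ is admissible. By Lemma~\ref{lem remove}, $W$ satisfies the induction hypothesis. So $W$, and therefore $D$, is admissible.
\end{proof}

\section{The essential image}

\subsection{Proof of the criteria}\label{subs proofs}

Consider a slice of $D$ of type $(\alpha,\tau)$, defined by a tuple $z$, and a geometric point $S\to L$. Over $L$ the slice is the direct sum of the $M_{z'}$, where each $z'_\beta$ runs through the conjugates of $z_\beta$ over $\Qp$. We claim that it is admissible over $L$ if and only if
\begin{equation}\label{eq type}
Z_\alpha(D_L)\neq Y_\alpha\quad\text{and}\quad Z_\alpha(D_L)\text{ contains no torsion hyperplane with index in }\tau .
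\end{equation}

Condition \eqref{eq type} is sufficient by Proposition~\ref{prop hyperplanes}. Conversely, suppose that the slice is admissible over $L$. Then $Z_\alpha(D_L)\neq Y_\alpha$. Let $\beta\in\tau$, and let $p^n$ be the order of $1+z_\beta$. All roots of unity $\zeta$ of order $p^n$ are conjugate, so $Z_\alpha(D_L)$ contains none of the corresponding hyperplanes $T_\beta=\zeta-1$. The operator $\phi_\beta$ identifies the fibres at $T_\beta=\zeta-1$ with those at $T_\beta=\zeta^p-1$, whenever both are defined. The conclusion thus extends to all orders, which proves the claim.

Condition \eqref{eq type} depends only on the type. With Proposition~\ref{prop pointwise}(1), this proves the first assertion of Theorem~\ref{thm C}.

Now let $\Sigma$ satisfy (ii), and suppose that the slices of $D$ with type in $\Sigma$ are admissible. Fix a geometric point. By \eqref{eq type}, no $Z_\alpha(D_L)$ is all of $Y_\alpha$. By \eqref{eq type} and Corollary~\ref{cor symmetry}, none of them contains a torsion hyperplane. By Proposition~\ref{prop hyperplanes}, they are all empty. So $D$ is admissible by Proposition~\ref{prop all slices}. This proves (ii)$\Rightarrow$(i) in Theorem~\ref{thm C}.

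\begin{proof}[Proof of Theorem~\ref{thm B}]
The types of the axes satisfy (ii), so (b) implies (a). If (a) holds, then \eqref{eq type} holds for all types by Proposition~\ref{prop all slices}, and (b) follows from Proposition~\ref{prop pointwise}(1). Finally, (b) is equivalent to (c) by Propositions~\ref{prop pointwise}(1) and~\ref{prop residual}.
\end{proof}

\subsection{Optimality}

It remains to prove (i)$\Rightarrow$(ii) in Theorem~\ref{thm C}. When (ii) fails, it is enough to give a counterexample to (i) with $S=\Qp$ and all $K_\alpha=\Qp$. Indeed, after extension of scalars to arbitrary $K_\alpha$ and $S\neq0$, admissible slices stay admissible. A non-admissible module stays non-admissible by Lemma~\ref{lem formal}(2), applied at a geometric point of $S$.

We use the fact that, for $k\geq1$, the equation $p\phi^k(f)=f$ has no nonzero solution in $\varprojlim_I\Bt^I$. For such a solution, the convex function $\log|f|_s$ would be unbounded below as $s\to0$, which is impossible.

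If a direction $\alpha$ does not occur in $\Sigma$, take the free module of rank one with $\phi_\alpha(e)=pe$ and with $e$ fixed by all the other operators. Its slices in the other directions are trivial, and it is not admissible.

Suppose now that (ii) fails for a pair of variables, which we call $1$ and $2$. Let $E=\Qp(\sqrt p)$. Let $\mathsf P=Ee_+\oplus Ee_-$, with the operator $\Phi(e_\pm)=\pm\sqrt p\,e_\pm$ and the lines $\ell_\pm=E(e_+\pm e_-)$. Set
\begin{gather*}
\mathsf D=\mathsf P\otimes_E\mathsf P,\qquad\phi_1=\Phi\otimes1,\qquad\phi_2=1\otimes\Phi,\\
\mathsf F_1=\ell_+\otimes\mathsf P,\qquad
\mathsf F_2=(e_+\otimes\ell_+)\oplus(e_-\otimes\ell_-).
\end{gather*}
The subspace $\mathsf F_1$ is stable under $\phi_2$, and $\mathsf F_2$ is stable under $\phi_1$. Since $\ell_+\cap\ell_-=0$, we have $\mathsf D=\mathsf F_1\oplus\mathsf F_2$.

We regard each of these subspaces as the step $\mathrm{Fil}^1$ of a filtration with jumps $0$ and $1$. The filtered modules $(\mathsf P,\Phi,\ell_\pm)$ are weakly admissible: they have $t_N=t_H=1$, and the two stable lines have $t_N=1/2$ and $t_H=0$. For $i=1,2$, the filtered module $(\mathsf D,\phi_i,\mathsf F_i)$ is a sum of two of these. It is therefore admissible \cite{CF00}. By \cite{Ber08b}, the $(\phi,\Gamma)$-module of the associated crystalline representation has the following description. It consists of the $\mathsf D$-valued meromorphic functions of $T_i$ with at most simple poles at the zeros of $t_i=\log(1+T_i)$, whose residue at $\zeta-1$ lies in $\Qp(\zeta)\otimes\phi_i^n(\mathsf F_i)$ when $\zeta$ has order $p^n$.

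Pull these two modules back to the polyannulus, and let $D$ be their sum inside the sheaf of $\mathsf D$-valued meromorphic functions. The group $\Gamma$ and the remaining Frobenius operators act trivially on $\mathsf D$. The sheaf $D$ is compatible with all the operators, by the stability properties of $\mathsf F_1$ and $\mathsf F_2$. Consider a point where $1+T_1$ and $1+T_2$ are roots of unity of orders $p^m$ and $p^n$. Near it,
\[
D=\big(t_1^{-1}\OO\otimes\phi_1^m\phi_2^n\mathsf F_1\big)\oplus\big(t_2^{-1}\OO\otimes\phi_1^m\phi_2^n\mathsf F_2\big).
\]
Near any other point, $D$ equals one of the two pullbacks. So $D$ is locally free, and is a $(\phi,\Gamma)$-module.

A slice of type $(1,\tau)$ with $2\notin\tau$ is a sum of copies of the module of $(\mathsf D,\phi_1,\mathsf F_1)$, and is admissible. The same holds with $1$ and $2$ exchanged. Slices in the remaining directions are trivial. Thus every slice with type in $\Sigma$ is admissible.

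On the other hand, consider an axis in the direction $1$, with $1+z_2$ of order $p^n$. The residue along $t_2=0$ maps it onto a sum of copies of $\OO\otimes\phi_2^n\mathsf F_2$, compatibly with $\phi_1$. Since $\phi_1^2=p$ on $\mathsf D$, this nonzero quotient has no nonzero $\phi_1$-invariant vector over the perfect rings. The axis is therefore not generated by invariant vectors over these rings, so it is not admissible. By Theorem~\ref{thm B}, neither is $D$. This completes the proof of Theorem~\ref{thm C}. \qed

\begin{rema}\label{rem wa}
Take $\delta=2$ and view $\mathsf D$ as a $\Qp$-vector space, with $N_1=N_2=0$. It is weakly admissible for each index separately, hence weakly admissible in the sense of \cite[\S7]{PV25}. Each filtration is even stable under the Frobenius of the other index. However, $\mathsf D$ does not come from a semistable representation $V$ of $\G_{\Qp}\times\G_{\Qp}$.

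Indeed, suppose that it does. Let $V'$ be the result of applying $\D_{\mathrm{st}}$ to $V$ for the second factor. It is a semistable representation of the first factor, and $\mathsf F_2$ is $\D_{\mathrm{st}}$ of the subrepresentation $\mathrm{Fil}^1V'$. So $\mathsf F_2$ would be weakly admissible for the first index. But for that index $t_N(\mathsf F_2)>0$, while $t_H(\mathsf F_2)=0$ because $\mathsf F_1\cap\mathsf F_2=0$.
\end{rema}

\begin{thebibliography}{KPX14}

\bibitem[BC08]{BC08} L.~Berger and P.~Colmez, Familles de repr\'esentations de de Rham et monodromie $p$-adique, \emph{Ast\'erisque} 319 (2008), 303--337.

\bibitem[Ber02]{Ber02} L.~Berger, Repr\'esentations $p$-adiques et \'equations diff\'erentielles, \emph{Invent. Math.} 148 (2002), 219--284.

\bibitem[Ber08a]{Ber08a} L.~Berger, Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires, \emph{Algebra Number Theory} 2 (2008), 91--120.

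\bibitem[Ber08b]{Ber08b} L.~Berger, \'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es, \emph{Ast\'erisque} 319 (2008), 13--38.

\bibitem[BP42]{BP42} S.~Bochner and R.~S. Phillips, Absolutely convergent Fourier expansions for non-commutative normed rings, \emph{Ann. of Math.} 43 (1942), 409--418.

\bibitem[Brk90]{Brk90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[CC98]{CC98} F.~Cherbonnier and P.~Colmez, Repr\'esentations $p$-adiques surconvergentes, \emph{Invent. Math.} 133 (1998), 581--611.

\bibitem[CF00]{CF00} P.~Colmez and J.-M. Fontaine, Construction des repr\'esentations $p$-adiques semi-stables, \emph{Invent. Math.} 140 (2000), 1--43.

\bibitem[CKZ21]{CKZ21} A.~Carter, K.~S. Kedlaya and G.~Z\'abr\'adi, Drinfeld's lemma for perfectoid spaces and overconvergence of multivariate $(\varphi,\Gamma)$-modules, \emph{Doc. Math.} 26 (2021), 1329--1393.

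\bibitem[Fon90]{Fon90} J.-M. Fontaine, Repr\'esentations $p$-adiques des corps locaux I, in \emph{The Grothendieck Festschrift II}, Birkh\"auser, 1990, 249--309.

\bibitem[Hel16]{Hel16} E.~Hellmann, Families of $p$-adic Galois representations and $(\varphi,\Gamma)$-modules, \emph{Comment. Math. Helv.} 91 (2016), 721--749.

\bibitem[Ked04]{Ked04} K.~S. Kedlaya, A $p$-adic local monodromy theorem, \emph{Ann. of Math.} 160 (2004), 93--184.

\bibitem[KL10]{KL10} K.~S. Kedlaya and R.~Liu, On families of $(\varphi,\Gamma)$-modules, \emph{Algebra Number Theory} 4 (2010), 943--967.

\bibitem[KL15]{KL15} K.~S. Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[KPX14]{KPX14} K.~S. Kedlaya, J.~Pottharst and L.~Xiao, Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules, \emph{J. Amer. Math. Soc.} 27 (2014), 1043--1115.

\bibitem[PV25]{PV25} L.~Poyeton and P.~Vanni, Multivariable $p$-adic Hodge theory for products of Galois groups, arXiv:2502.12341 (2025).

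\bibitem[PZ21]{PZ21} A.~Pal and G.~Z\'abr\'adi, Cohomology and overconvergence for representations of powers of Galois groups, \emph{J. Inst. Math. Jussieu} 20 (2021), 361--421.

\bibitem[Sch02]{Sch02} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.

\bibitem[Z\'ab18]{Zab18} G.~Z\'abr\'adi, Multivariable $(\varphi,\Gamma)$-modules and products of Galois groups, \emph{Math. Res. Lett.} 25 (2018), 687--721.

\end{thebibliography}

\end{document}
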